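\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hG}{\widehat{\Gamma}}
\DeclareMathOperator{\core}{core}

\begin{document}

\title{Bounded subgroups and centres in fine graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Given a group with a finite relative presentation whose relative Dehn function is well-defined, we give a short, self-contained proof of Schesler's theorem that a subgroup which is bounded in the relative Cayley graph is finite or conjugate into a peripheral subgroup.
The proof rests on the observation that, in a fine graph, the geodesics between the centres of a bounded set form a finite subgraph.
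It does not require the group to be finitely generated.
\end{abstract}

\maketitle

\section{Introduction}

Relatively hyperbolic groups go back to Gromov~\cite{Gromov87}.
They can be described by coned-off Cayley graphs, following Farb~\cite{Farb98}, by actions on fine graphs, following Bowditch~\cite{Bowditch12}, or by relative presentations, following Osin~\cite{Osin06}.
The last description leads to a larger class of groups.
A finite presentation of a group $G$ relative to a collection $H_\Lambda=\{H_\lambda \mid \lambda\in\Lambda\}$ of subgroups has a relative Dehn function, and relative hyperbolicity means that this function is at most linear.
Here we only ask that it be \emph{well-defined}, i.e.\ that its values be finite.

Such a presentation also gives a relative Cayley graph $\Gamma(G,X\cup\cH)$, in which all non-trivial elements of the subgroups $H_\lambda$ count as generators.
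Finite subgroups are bounded in this graph, and so are \emph{parabolic} subgroups, i.e.\ those that are conjugate into some $H_\lambda$.
For finitely generated $G$, Schesler~\cite{Schesler24} proved that no other subgroup is bounded.
We give a new proof, in which finite generation plays no role.

\begin{theorem}\label{thm:main}
Let $G$ be a group with a finite presentation relative to a collection $H_\Lambda$ of subgroups, and assume that the relative Dehn function is well-defined.
Then exactly one of the following holds for each subgroup $K\leq G$:
\begin{enumerate}
\item[\rm 1)] $K$ is finite.
\item[\rm 2)] $K$ is infinite and parabolic.
\item[\rm 3)] $K$ is unbounded in $\Gamma(G,X\cup\cH)$.
\end{enumerate}
\end{theorem}

The proof in~\cite{Schesler24}, which is the only earlier one we know of, constructs sequences of words satisfying an alternating growth condition.
It concatenates them, by a case analysis and repeated passage to subsequences, to obtain elements of $K$ of large relative length.
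It also uses Osin's results on isolated components, on the finiteness of $\Lambda$, and on intersections of peripheral subgroups~\cite[Lemma~2.27, Theorem~1.1, Proposition~2.36]{Osin06}.
Our proof needs none of this.
We let $K$ act on the coned-off Cayley graph and look at the \emph{centres} of an orbit, i.e.\ the centres of the balls of least radius that contain it.
The main step is the following fact about graphs.

\begin{theorem}\label{thm:core}
Let $A$ be a non-empty bounded set of vertices in a connected fine graph.
Then the union of all geodesics between centres of $A$ is a finite graph.
\end{theorem}

The other ingredient is the fineness of the coned-off Cayley graph.
For finitely generated $G$ this is a result of Hughes, Mart\'inez-Pedroza and S\'anchez Salda\~na~\cite[Theorem~E]{HMS23}.
We include a proof, which is a mod~$2$ version of an argument of Mart\'inez-Pedroza~\cite[Proposition~2.1]{MP16}.
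Thus our proof of Theorem~\ref{thm:main} starts from the definitions and quotes no other result.

Passing to the centre of a bounded orbit is the classical idea behind the fixed point theorems of Cartan and Bruhat--Tits, see~\cite[Chapter~II.2]{BH99}.
Versions of it were applied to finite subgroups of hyperbolic groups by Bogopolski and Gerasimov~\cite{BG95}, and to finite groups acting on fine hyperbolic graphs by Mart\'inez-Pedroza and Przytycki~\cite{MPP19}.
These arguments use a curvature condition to keep the centres close together, whereas Theorem~\ref{thm:core} has no such hypothesis.
A related theme in graph theory is Polat's work on invariant finite subgraphs of graphs without isometric rays~\cite{Polat98}.

As an application, we obtain a uniform version of Theorem~\ref{thm:main}.
For relatively hyperbolic groups, the finite non-parabolic subgroups were already known to form finitely many conjugacy classes~\cite{MPP19}, and Bogopolski~\cite{Bogopolski25} bounded their orders explicitly.

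\begin{corollary}\label{cor:uniform}
In the situation of Theorem~\ref{thm:main}, let $\Lambda$ be finite and let $D\in\N$.
Then the non-parabolic subgroups of diameter at most $D$ in $\Gamma(G,X\cup\cH)$ form finitely many conjugacy classes.
\end{corollary}

\section{Preliminaries}

In this section we fix notation, following~\cite{Osin06} and~\cite{Schesler24}, and show that the coned-off Cayley graph is fine.

\subsection{Relative presentations and Dehn functions}
Let $\widetilde H_\lambda$ be disjoint copies of the subgroups $H_\lambda$, and put $\cH=\bigcup_{\lambda\in\Lambda}(\widetilde H_\lambda\setminus\{1\})$.
A \emph{finite relative presentation} of $G$ is given by a finite symmetric set $X\subseteq G$ and a finite subset $\cR$ of
\[
F=(\ast_{\lambda\in\Lambda}\widetilde H_\lambda)\ast F(X)
\]
such that the natural map $F\to G$, $w\mapsto\overline w$, is onto and its kernel is the normal closure of $\cR$.
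The \emph{relative Dehn function} $\delta$ assigns to $n\in\N$ the least $\delta(n)\in\N\cup\{\infty\}$ such that every word $w$ over $X\cup\cH$ of length at most $n$ with $\overline w=1$ can be written in $F$ as
\begin{equation}\label{eq:area}
w=\prod_{i=1}^{k}f_i^{-1}R_i^{\pm1}f_i,
\qquad f_i\in F,\quad R_i\in\cR,\quad k\leq\delta(n).
\end{equation}
From now on we fix such a presentation and assume that $\delta(n)<\infty$ for all $n$.

The \emph{relative Cayley graph} $\Gamma(G,X\cup\cH)$ is the Cayley graph of $G$ with respect to $X\cup\cH$.
Replacing $X$ by another finite set that generates $G$ together with $\cH$ changes distances by at most a constant factor, so it does not affect which subgroups are bounded.

\subsection{Geometry of the coned-off Cayley graph}
The \emph{coned-off Cayley graph} $\hG$ is the simplicial graph whose vertices are the elements of $G$ and one \emph{cone vertex} $gH_\lambda$ for each $\lambda\in\Lambda$ and each left coset of $H_\lambda$.
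Its edges are
\[
\{g,gx\}\quad\text{and}\quad\{g,gH_\lambda\},
\qquad g\in G,\quad x\in X\setminus\{1\},\quad\lambda\in\Lambda.
\]
The group $G$ acts on $\hG$ by left multiplication, and every edge has an endpoint in $G$.

A word $w$ over $X^{\pm1}\cup\cH$ traces a path in $\hG$ from $1$ to $\overline w$.
At a vertex $g\in G$, a letter $x^{\pm1}$ follows the edge to $gx^{\pm1}$ (or stays at $g$ if $x=1$), and a letter $h\in\widetilde H_\lambda$ follows the two edges from $g$ via $gH_\lambda$ to $g\overline h$.
In particular $\hG$ is connected, and a subset of $G$ of diameter $D$ in $\Gamma(G,X\cup\cH)$ has diameter at most $2D$ in $\hG$.

\begin{definition}[Bowditch~\cite{Bowditch12}]
A \emph{circuit} in a simplicial graph is an embedded closed path of length at least $3$.
The graph is \emph{fine} if, for every $n\in\N$, each edge lies in only finitely many circuits of length at most $n$.
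\end{definition}

\begin{lemma}\label{lem:fine}
The graph $\hG$ is fine.
\end{lemma}

\begin{proof}
We add finite sets of edges modulo $2$.
Such a set is a \emph{cycle} if each vertex lies on an even number of its edges.
For a word $w$, let $z(w)$ be the set of edges that its path traverses an odd number of times.
Then $z(vw)=z(v)+\overline v\,z(w)$, and $z(w)$ is a cycle if $\overline w=1$.
The defining relators of $F$, namely the words $x^{\pm1}x^{\mp1}$ and the relations of the groups $\widetilde H_\lambda$, trace closed paths in trees, so $z$ vanishes on them.
Hence $z(w)$ depends only on the image of $w$ in $F$, and~\eqref{eq:area} yields
\begin{equation}\label{eq:cells}
z(w)=\sum_{i=1}^{k}\overline{f_i}^{\,-1}z(R_i).
\end{equation}
Call the cycles $g\,z(R)$, with $g\in G$ and $R\in\cR$, \emph{cells}.
Since every edge has an endpoint in $G$, at most two elements of $G$ take one given edge to another.
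As $\cR$ is finite, each edge therefore lies in only finitely many cells.

Now fix an edge $e$ and let $\gamma$ be a circuit of length at most $n$ that contains $e$.
Reading $\gamma$ from one of its vertices in $G$, we see that it is a translate of the path of a word over $X\cup\cH$ of length at most $n$.
By~\eqref{eq:cells}, its edge set is a sum of cells $\gamma=z_1+\dots+z_k$ with $k\leq\delta(n)$.
Renumber these cells so that
\[
z_j\ \text{ has an edge in common with }\ \{e\}\cup z_1\cup\dots\cup z_{j-1}
\qquad\text{for } 1\leq j\leq m,
\]
with $m$ as large as possible.
The remaining cells contain neither $e$ nor an edge of $z_1,\dots,z_m$.
So the cycle $z_1+\dots+z_m$ contains $e$ and is contained in $\gamma$.
Since $\gamma$ is a circuit, this cycle is all of $\gamma$.
There are finitely many choices for $z_1$, then finitely many for $z_2$, and so on, and $m\leq\delta(n)$.
Thus there are only finitely many possibilities for $\gamma$.
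\end{proof}

\section{The core of a bounded set}

In this section we prove Theorem~\ref{thm:core}.
Let $A$ be a non-empty bounded set of vertices in a connected simplicial graph with path metric $d$.

\begin{definition}
The \emph{radius} of $A$ is the least integer $r\geq0$ for which some vertex $c$ satisfies $d(c,a)\leq r$ for all $a\in A$.
Every such vertex $c$ is a \emph{centre} of $A$.
We write $\core(A)$ for the union of all geodesics, including those of length $0$, whose endpoints are both centres of $A$.
\end{definition}

Any two centres are at distance at most $2r$.
Hence $\core(A)$ is a non-empty connected graph of diameter at most $4r$ in its own path metric.
It is preserved by every automorphism that preserves $A$.

\begin{lemma}\label{lem:key}
Any two distinct edges of $\core(A)$ with a common endpoint lie in a common circuit of length at most $6r$ of the ambient graph.
\end{lemma}

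\begin{proof}
Let $\{v,u\}$ and $\{v,u'\}$ be the two edges.
By the minimality of $r$, there is some $a\in A$ with $d(v,a)\geq r$.

The edge $\{v,u\}$ lies on a geodesic between two centres.
Following this geodesic from $u$ away from $v$, we reach a centre $c\neq v$ by a path of length at most $2r-1$ that avoids $v$.
A geodesic from $c$ to $a$ also avoids $v$, because
\[
d(c,a)\leq r<d(c,v)+d(v,a).
\]
So $u$ is joined to $a$ by a path of length at most $3r-1$ that avoids $v$, and the same is true of $u'$.
A shortest path from $u$ to $u'$ that avoids $v$ is therefore embedded and has length at most $6r-2$.
Together with the two given edges it forms the required circuit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
By fineness and Lemma~\ref{lem:key}, each edge of $\core(A)$ meets only finitely many others.
So $\core(A)$ is connected, locally finite and of finite diameter, and hence finite.
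\end{proof}

\section{Dichotomy of bounded subgroups}

It remains to apply Theorem~\ref{thm:core} to a subgroup of $G$, viewed as a set of vertices of $\hG$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Finite subgroups are bounded in $\Gamma(G,X\cup\cH)$.
So are parabolic subgroups, since the elements of $gH_\lambda g^{-1}$ have length at most $2|g|_{X\cup\cH}+1$.
Thus the three conditions exclude each other.

Suppose that $K$ is bounded in $\Gamma(G,X\cup\cH)$, and hence in $\hG$.
By Lemma~\ref{lem:fine} and Theorem~\ref{thm:core}, $\core(K)$ is a finite connected subgraph of $\hG$, and it is $K$-invariant.
If it contains a vertex $g\in G$, then it contains $Kg$, so $K$ is finite.
Otherwise it has no edges and is a single cone vertex $gH_\lambda$.
Then $K$ fixes this vertex, i.e.\ $K\leq gH_\lambda g^{-1}$.
\end{proof}

\section{An application}

The bounds $4r$ and $6r$ above depend only on the radius, which gives the uniform statement from the introduction.

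\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
Let $E_0$ be the set of edges of $\hG$ at the vertex $1$.
It is finite because $X$ and $\Lambda$ are finite.
Define $E_{j+1}$ by adding to $E_j$ the edges of all circuits of length at most $12D$ that contain an edge of $E_j$.
By Lemma~\ref{lem:fine}, each $E_j$ is finite.

Let $K$ be non-parabolic and of diameter at most $D$ in $\Gamma(G,X\cup\cH)$, so that its radius in $\hG$ is at most $2D$.
By the proof of Theorem~\ref{thm:main}, $\core(K)$ contains $Kg$ for some $g\in G$.
Hence each element of $g^{-1}Kg$ is joined to $1$ by a path of length at most $8D$ in $g^{-1}\core(K)$.
By Lemma~\ref{lem:key} and induction, the $j$-th edge of such a path lies in $E_{j-1}$.
So $g^{-1}Kg$ is contained in the finite set consisting of $1$ and the endpoints of the edges in $E_{8D}$, and this set does not depend on $K$.
\end{proof}

\end{document}
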